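\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbf{X}}
\newcommand{\LX}{\mathbf{L}}
\newcommand{\tX}{\boldsymbol{\tau}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\PW}{P^W}
\newcommand{\Ic}{I^{\circ}}
\newcommand{\Ii}{I_{\infty}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Maximum local time in Brownian environment]{A short proof, with exact
constants, of the almost sure asymptotics for the maximum local time in Brownian
environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LX^*(t)$ be the maximum local time of the diffusion in Brownian
environment. By results of Shi and Diel, its extreme orders of magnitude are
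$t\log\log\log t$ and $t/\log\log\log t$, with explicit bounds on the two
constants. We give a short proof of this theorem which also determines the
constants. They are $1/8$ and $j_0^2/8$, where $j_0$ is the first positive zero
of the Bessel function $J_0$. The proof compares the local time with the
invariant measure in each well of the environment separately, and needs no
information on how the diffusion shares its time between the wells.
\end{abstract}
\maketitle

\section{Introduction}

Let $(W(x),\ x\in\R)$ be a two-sided Brownian motion vanishing at the origin.
Given $W$, consider the diffusion $(\X(t),\ t\geq0)$ started at $0$ with generator
$$
\frac12e^{W(x)}\frac{d}{dx}\left(e^{-W(x)}\frac{d}{dx}\right).
$$
This model, due to Schumacher \cite{Schumacher} and Brox \cite{Brox}, is the
continuous counterpart of Sinai's walk \cite{Sinai}. The diffusion is recurrent,
and at time $t$ it is typically found near the bottom of a valley of $W$, at a
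distance of order $(\log t)^2$ from the origin.

Denote by $\LX(t,x)$ its local time, that is, the jointly continuous density of
its occupation measure, and put
$$
\LX^*(t):=\sup_{x\in\R}\LX(t,x).
$$
We write $\log_i$ for the $i$-th iterate of the logarithm and $j_0$ for the first
positive zero of the Bessel function $J_0$. Andreoletti and Diel \cite{AndDie}
found the limit law of $\LX^*(t)/t$. The almost sure behavior is the main theorem
of Diel \cite[Theorem 1.1]{Diel}:
\begin{equation}\label{diel}
\frac1{32}\leq\limsup_{t\to\infty}\frac{\LX^*(t)}{t\log_3t}\leq\frac{e^2}{2},
\qquad
\frac{j_0^2}{64}\leq\liminf_{t\to\infty}\frac{\LX^*(t)\log_3t}{t}\leq\frac{e^2\pi^2}{4}.
\end{equation}
The first of these inequalities is an earlier result of Shi \cite{Shi}, which is
quoted in \cite{Diel}. We prove all four, in the following sharp form.

\begin{theorem}\label{main}
Almost surely,
$$
\limsup_{t\to\infty}\frac{\LX^*(t)}{t\log_3t}=\frac18
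\qquad\text{and}\qquad
\liminf_{t\to\infty}\frac{\LX^*(t)\log_3t}{t}=\frac{j_0^2}{8}.
$$
\end{theorem}

We have not found these two values in the literature. For a Brownian environment
with a small drift, where the diffusion is transient, V\'echambre
\cite{Vechambre} obtained the same constant $1/8$ for the $\limsup$, with the
normalization $t\log_2t$. For Sinai's walk, the maximum local time after $n$
steps has upper order $n$ (see \cite{Shi}), and Dembo, Gantert, Peres and Shi
\cite{DGPS} showed that its lower order is $n/\log_3n$.

Here is the idea of the proof. Cut the environment into wells whose inner
barriers are somewhat lower than $\log t$. In a well with bottom $m$, the local
time is close to $\LX(t,m)e^{W(m)-W(x)}$, so the time spent there is close to
$\LX(t,m)$ times the \emph{width} $\int e^{W(m)-W(x)}\ud x$ of the well. Hence,
whatever the values of $\LX(t,m)$ may be, $t/\LX^*(t)$ lies approximately between
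the smallest width and the sum of the widths of the accessible wells. These
widths are independent and identically distributed. The number of accessible
wells on each side is geometric, with a ratio that we can make as small as we
like, so the minimum and the sum have almost the same tails as a single width.
The Borel--Cantelli lemmas then give the theorem.

The proof in \cite{Diel} reduces the problem to four distinguished valleys,
verifies a list of conditions on their shape, and follows the successive record
valleys of $W$. None of these steps is needed here. In particular, the four-point
localization theorem of \cite{Diel} is neither used nor reproved. Several
ingredients, however, come from earlier work. Cutting $W$ at its successive rises
of a given height is done in \cite{Diel} (see also Neveu and Pitman
\cite{NevPit}). The use of the two Ray--Knight theorems at the bottom of a valley,
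and of Tanaka's description of that valley, follows \cite{AndDie,Diel}. The
notion of width and its role in producing three logarithms are from \cite{DGPS}.
Cheliotis \cite{Cheliotis} compared local times with the one at the bottom,
uniformly in time, in order to locate the favorite point. Finally,
Lemma~\ref{flat} below is an elementary version of the known stability of
Brownian local time, for which see \cite{BasGri,CsaFol}.

Section \ref{tools} collects the classical results that we use and two
consequences of them. Section \ref{env} deals with the environment alone,
Section \ref{loc} with the local time in a fixed environment, and
Section \ref{end} combines the two.

\section{Three classical theorems and two estimates}\label{tools}

We use the construction of $\X$ from \cite{Brox}. Let $B$ be a Brownian motion
started at $0$ and independent of $W$, with local time $L$, and set
$$
S(x):=\int_0^xe^{W(y)}\ud y,\qquad T(s):=\int_0^se^{-2W(S^{-1}(B(u)))}\ud u.
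$$
Then $\X=S^{-1}\circ B\circ T^{-1}$ and
\begin{equation}\label{change}
\LX(t,x)=e^{-W(x)}L(T^{-1}(t),S(x)).
\end{equation}
In particular $\LX^*$ is continuous, nondecreasing and unbounded. The hitting
times of $x$ by $B$ and by $\X$ are denoted by $\tau(x)$ and $\tX(x)$. We write
$P$ for the total probability, $\PW$ for the probability given $W$, $|U|$ for the
length of an interval $U$, and $K$ for a universal constant.

\begin{theorem}[Ray--Knight, see {\cite[Chapter XI]{RevYor}}]\label{RK}
Let $a,r>0$.
\begin{enumerate}[(i)]
\item The process $(L(\tau(a),a-y),\ 0\leq y\leq a)$ is a squared Bessel process
$Q$ of dimension $2$ started at $0$.
\item If $\sigma:=\inf\{s\ ;\ L(s,0)\geq r\}$, each of the two processes
$(L(\sigma,\pm y),\ y\geq0)$ is a squared Bessel process $Z$ of dimension $0$
started at $r$.
\end{enumerate}
\end{theorem}

Recall that $Q$ is a submartingale, that $Q(y)$ is exponential with mean $2y$,
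and that $Z$ is a martingale with $E(Z(y)-r)^2=4ry$.

Let $(R(x),\ x\geq0)$ and $(R(-x),\ x\geq0)$ be independent Bessel processes of
dimension $3$ started at $0$, and define
$$
\Ii:=\int_{-\infty}^\infty e^{-R(x)}\ud x.
$$

\begin{theorem}[Tanaka \cite{Tanaka}]\label{tanaka}
Let $h>0$, let $H$ be the first $x\geq0$ such that $W(x)-\min_{[0,x]}W=h$, and
let $m$ be the point where $W$ attains its minimum on $[0,H]$. Then
$(W(m+x)-W(m),\ -m\leq x\leq H-m)$ has the law of
$(R(x),\ -\zeta\leq x\leq\zeta')$. Here $\zeta'$ is the first $x\geq0$ with
$R(x)=h$, and $\zeta$ is the starting time of the first excursion of $R(-\,\cdot)$
above its future infimum that reaches height $h$.
\end{theorem}

\begin{theorem}[Le Gall \cite{LeGall}, Ciesielski and Taylor \cite{CieTay}]\label{disc}
The integral $\int_0^\infty e^{-R(x)}\ud x$ has the law of $4\theta$, where
$\theta$ is the exit time from the unit disc of a planar Brownian motion started
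at the center. As $y\to\infty$, $P(\theta>y)\sim Ce^{-j_0^2y/2}$ for some $C>0$.
Moreover $1/Ee^{-\lambda\theta}$ is the modified Bessel function of the first kind
and order $0$ at $\sqrt{2\lambda}$, so that
$\log Ee^{-\lambda\theta}\sim-\sqrt{2\lambda}$ as $\lambda\to\infty$.
\end{theorem}

The two constants of Theorem \ref{main} come from the tails of $\Ii$.

\begin{lemma}\label{tails}
We have $Ee^{\lambda\Ii}<\infty$ for $\lambda<j_0^2/8$, and
$$
\log P(\Ii\geq y)\sim-\frac{j_0^2y}{8}\quad(y\to\infty),\qquad
\log P(\Ii\leq y)\sim-\frac8y\quad(y\to0).
$$
\end{lemma}

\begin{proof}
The variable $\Ii$ is a sum of two independent copies of $4\theta$. This gives
the exponential moments, hence the upper bound on the right tail. The lower bound
is $P(\Ii\geq y)\geq P(4\theta>y)$. For the left tail, de Bruijn's Tauberian
theorem \cite[Theorem 4.12.9]{BGT} states that, for $Y\geq0$ and $c>0$, the
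relations $\log Ee^{-\lambda Y}\sim-2\sqrt{c\lambda}$ as $\lambda\to\infty$ and
$\log P(Y\leq y)\sim-c/y$ as $y\to0$ are equivalent. The first one holds for
$Y=\Ii$ with $c=8$.
\end{proof}

The second estimate shows that Brownian local time is almost constant on a given
interval as soon as it is much larger than the length of this interval.

\begin{lemma}\label{flat}
Let $a\in\R$, $d,u>0$ and $0<\delta<1$. With probability at least
$1-Kd/(\delta^3u)$,
$$
|L(s,z)-L(s,a)|\leq\delta\,(L(s,a)+u)
\quad\text{for all $s\geq0$ and all $z\in[a-d,a+d]$.}
$$
\end{lemma}

\begin{proof}
By symmetry, assume $a\geq0$. All suprema below are over $|z-a|\leq d$. Put
$\eta:=\delta/5$ and, for $k\geq0$,
$$
u_k:=(1+\eta)^ku,\qquad r_k:=u_k-u,\qquad
\sigma_k:=\inf\{s\geq0\ ;\ L(s,a)\geq r_k\}.
$$
The function $L(\tau(a),\cdot)$ vanishes on $[a,\infty)$. If $a\geq d$, it is
described on $[a-d,a]$ by Theorem \ref{RK}(i). If $a<d$, starting $B$ from $a-d$
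instead of $0$ only adds the local time accumulated before hitting $0$. In both
cases Doob's inequality for $Q$ gives
$$
P\Big(\sup_zL(\tau(a),z)>\eta u\Big)\leq\frac{2d}{\eta u}.
$$
For $k\geq1$, the strong Markov property at $\tau(a)$, Theorem \ref{RK}(ii) and
Doob's inequality for $(Z-r_k)^2$ give
$$
P\Big(\sup_z|L(\sigma_k,z)-L(\tau(a),z)-r_k|>\eta u_k\Big)
\leq\frac{8r_kd}{(\eta u_k)^2}\leq\frac{8d}{\eta^2u(1+\eta)^k}.
$$
These bounds add up to at most $10d/(\eta^3u)$. Outside the union of these events,
$\sup_z|L(\sigma_k,z)-r_k|\leq2\eta u_k$ for every $k\geq0$, the case $k=0$ being
trivial. Any $s\geq0$ belongs to some $[\sigma_k,\sigma_{k+1}]$, and then by
monotonicity
$$
r_k\leq L(s,a)\leq r_{k+1},\qquad
r_k-2\eta u_k\leq L(s,z)\leq r_{k+1}+2\eta u_{k+1}.
$$
Since $r_{k+1}-r_k=\eta u_k$, we get
$|L(s,z)-L(s,a)|\leq5\eta u_k\leq\delta(L(s,a)+u)$.
\end{proof}

\section{Estimates on the environment}\label{env}

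Throughout the rest of the paper, $\epsilon\in(0,1/6]$ is a parameter and $h>1$.

\begin{definition}
An \emph{$h$-well} is a compact interval $U$, with a point $m\in U$ called its
bottom, such that
$$
W(m)\leq W(y)\leq W(x)+h\quad\text{for all $x\in U$ and all $y$ between $x$ and $m$.}
$$
Its \emph{width} is $I(U):=\int_Ue^{W(m)-W(x)}\ud x$. Note that $I(U)\leq|U|$.

An \emph{$h$-trap} is an interval $[c^-,c^+]\subset[-h^3,h^3]$, with
$c^-<0<c^+$, which is subdivided into at most $h$ intervals that are $h$-wells,
and which has high walls in the following sense: for each $c\in\{c^-,c^+\}$ there
is a point $y$ between $0$ and $c$ with $W(c)-W(y)\geq(1+3\epsilon)h$.
\end{definition}

We build traps from blocks. Let $b\geq0$ be a finite stopping time of the
filtration $\mathcal G_x:=\sigma(W(y),\ y\leq x)$. Define
$$
H:=\inf\Big\{x\geq b\ ;\ W(x)-\min_{[b,x]}W=h\Big\},
$$
let $m$ be the point where $W$ attains its minimum on $[b,H]$, and set
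$$
b':=\inf\big\{x\geq H\ ;\ W(x)-W(m)\in\{h/2,\ (1+3\epsilon)h\}\big\}.
$$
We call $U=[b,b']$ the \emph{$h$-block} started at $b$. It is \emph{closed} if
$W(b')-W(m)=(1+3\epsilon)h$. Its \emph{depth} is $W(b)-W(m)$, and we put
$$
\Ic:=\int_b^He^{W(m)-W(x)}\ud x.
$$
By the strong Markov property, the increments of $W$ along the block are
independent of $\mathcal G_b$, and their law does not depend on $b$.

\begin{lemma}\label{block}
\begin{enumerate}[(i)]
\item The block $U$ is an $h$-well with bottom $m$, and
$\Ic\leq I(U)\leq\Ic+|U|e^{-h/2}$.
\item It is closed with probability $p:=1/(1+6\epsilon)\geq1/2$, independently
of $\Ic$. We have $E|U|\leq2h^2$, and the depth is less than $\sqrt h$ with
probability at most $h^{-1/2}$.
\item The variable $\Ic$ is stochastically smaller than $\Ii$. If $h=h_n$, where
$\liminf h_n^{1/n}>1$, then for every $a>0$, as $n\to\infty$,
$$
P\Big(\Ic\leq\frac a{\log n}\Big)=n^{-8/a+o(1)},\qquad
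P(\Ic\geq a\log n)=n^{-aj_0^2/8+o(1)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in[b,H]$, the condition defining a well follows from the definition
of $H$. For $x\in[H,b']$, we have $W(x)\geq W(m)+h/2$, while
$W\leq W(m)+3h/2$ on $[m,b']$. This gives both claims.

(ii) The block is closed if, after $H$, $W$ goes up by $3\epsilon h$ before going
down by $h/2$. This event is independent of $\mathcal G_H$ and has probability $p$.
Also $E(b'-H)=3\epsilon h\cdot h/2$, and $E(H-b)=h^2$ because $W$ minus its
running minimum is a reflected Brownian motion. Finally, the depth is at least
$\sqrt h$ if, after $b$, $W$ goes down by $\sqrt h$ before going up by
$h-\sqrt h$, which has probability $1-h^{-1/2}$.

(iii) By Theorem \ref{tanaka} we may take
$\Ic=\int_{-\zeta}^{\zeta'}e^{-R(x)}\ud x\leq\Ii$, and the depth is then
$R(-\zeta)$. If the depth is at least $\sqrt h$, then $\Ii-\Ic$ is at most the
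integral of $e^{-R}$ beyond the first hitting times of $\sqrt h$ on the two sides.
The Green function of the three-dimensional Bessel process is $2y^2/\max(x,y)$, so
this integral has mean at most
$$
2\int_0^\infty\frac{2y^2}{\sqrt h}\,e^{-y}\ud y=\frac8{\sqrt h}.
$$
By (ii) and Markov's inequality, $P(\Ii-\Ic>h^{-1/4})\leq9h^{-1/4}$. As
$h_n^{-1/4}$ is smaller than any power of $n$ for large $n$, the two estimates
follow from Lemma \ref{tails}.
\end{proof}

The first proposition provides a trap with controlled widths at every large scale.

\begin{proposition}\label{always}
Let $0<a<8$ and $A>8/j_0^2$, and let $\epsilon$ be small enough, depending on $A$.
Let $h_n=\rho^n$ with $\rho>1$. Almost surely, for all large $n$, there is an
$h_n$-trap whose wells $U_i$ satisfy
$$
\min_iI(U_i)\geq\frac a{\log n}\qquad\text{and}\qquad\sum_iI(U_i)\leq A\log n+1.
$$
\end{proposition}

\begin{proof}
Choose $\lambda\in(1/A,\,j_0^2/8)$, put $M:=Ee^{\lambda\Ii}$, and take $\epsilon$
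so small that $(1-p)M\leq1/2$. Write $h=h_n$. Starting from $0$, lay $h$-blocks
end to end, and stop after the first closed one. By Lemma \ref{block}(ii), their
number $N$ is geometric with mean $1/p\leq2$, and it is independent of the i.i.d.\
variables $\Ic$ of the successive blocks. By Wald's identity, their total length
has mean at most $4h^2$. Do the same, independently, to the left of $0$, using
$W(-\,\cdot)$. By Markov's inequality, the blocks of the two sides form an
$h$-trap with probability at least $1-12/h$.

Let $\Ic_i$ run over the blocks of both sides. Then
$$
E\exp\Big(\lambda\sum_i\Ic_i\Big)
\leq\Big(\sum_{k\geq1}p(1-p)^{k-1}M^k\Big)^2\leq4M^2,
$$
so $P(\sum_i\Ic_i>A\log n)\leq4M^2n^{-\lambda A}$. Moreover, by
Lemma \ref{block}(iii),
$$
P\Big(\min_i\Ic_i\leq\frac a{\log n}\Big)
\leq2\,EN\cdot P\Big(\Ic\leq\frac a{\log n}\Big)=n^{-8/a+o(1)}.
$$
The three exceptional probabilities are summable in $n$. We conclude with the
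Borel--Cantelli lemma and Lemma \ref{block}(i), since $2h^3e^{-h/2}\leq1$ for
large $h$.
\end{proof}

The second proposition shows that extreme widths do occur, in traps made of one
well. We obtain such traps by placing a block at the foot of a long slope through
the origin.

\begin{proposition}\label{often}
Let $a>8$, $0<A<8/j_0^2$ and $h_n=(n!)^2$. Almost surely, for infinitely many $n$,
there is an $h_n$-trap consisting of a single well $U$ with
$I(U)\leq a/\log n+1/h_n$. The same holds with the condition $I(U)\geq A\log n$
instead.
\end{proposition}

\begin{proof}
Let $n$ be large and write $h=h_n$. Put $x_n:=2n^2h_n^2$ and
$\F_n:=\sigma(W(x),\ |x|\leq x_n)$. Let $b$ be the first $x\geq0$ with $W(x)=-2h$,
and consider the event
$$
D_n:=\big\{|W(x)+3x/h|\leq h/2\text{ for all }x\in[-h^2,b]\big\}.
$$
On $D_n$ we have $x_{n-1}\leq h^2/2\leq b\leq h^2$. Let $E_n$ be the event that
the $h$-block $[b,b']$ is closed, has depth at least $\sqrt h$ and length at most
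$n^2h^2$, and satisfies $\Ic\leq a/\log n$ (for the second assertion,
$\Ic\geq A\log n$). By Lemma \ref{block}, there is $\gamma<1$ such that, for large
$n$,
$$
P(E_n)\geq\tfrac12n^{-\gamma}-h^{-1/2}-2n^{-2}.
$$
Thus $\sum P(E_n)=\infty$.

Since $h_n=n^2h_{n-1}$, the law of the iterated logarithm shows that almost
surely, for large $n$, $|W(x)+3x/h|\leq h/4$ whenever $|x|\leq x_{n-1}$. In this
case, the Markov property at $\pm x_{n-1}$ and scaling give
$$
P(D_n\mid\F_{n-1})\geq
\kappa:=P\big(|W(x)+3x|\leq1/4\text{ for all }|x|\leq1\big)>0.
$$
Now $D_n\cap E_n\in\F_n$, and by the strong Markov property at $b$,
$$
P(D_n\cap E_n\mid\F_{n-1})=P(D_n\mid\F_{n-1})\,P(E_n).
$$
The sum of these conditional probabilities diverges almost surely. By L\'evy's
conditional form of the Borel--Cantelli lemma, $D_n\cap E_n$ occurs infinitely
often.

It remains to check that on $D_n\cap E_n$ the interval $U:=[-h^2,b']$, with the
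bottom $m$ of the block, is the required trap. It is contained in $[-h^3,h^3]$.
Its walls are high, because $W(-h^2)-W(0)\geq5h/2$ and the block is closed. Let
$x\in[-h^2,b]$. Then $W(x)\geq-2h=W(b)\geq W(m)+\sqrt h$. For $y\in[x,b]$, the
definition of $D_n$ gives $W(y)\leq W(x)+h$. For $y\in[b,m]$, we have
$W(y)\leq W(b)+h\leq W(x)+h$. Together with Lemma \ref{block}(i), this shows that
$U$ is an $h$-well, and that
$0\leq I(U)-\Ic\leq2h^3e^{-\sqrt h}\leq1/h$.
\end{proof}

\section{Asymptotic behavior of $\LX$ in a trap}\label{loc}

The next proposition is the only estimate on the diffusion that we need. It is
convenient to measure time by $\LX^*(t)$ rather than by $t$.

\begin{proposition}\label{sandwich}
For almost every $W$, the following holds for all large $h$ and every $h$-trap,
with wells $U_i$. With $\PW$-probability at least $1-e^{-\epsilon h/2}$,
\begin{equation}\label{ineq}
\min_iI(U_i)-\frac1h\ \leq\ \frac t{\LX^*(t)}\ \leq\ \sum_iI(U_i)+\frac1h
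\end{equation}
for all $t$ such that
\begin{equation}\label{window}
(1+\epsilon)h\leq\log\LX^*(t)\leq(1+2\epsilon)h.
\end{equation}
\end{proposition}

\begin{proof}
By Gaussian tails and the Borel--Cantelli lemma, the largest oscillation of $W$ on
a subinterval of $[-h^3,h^3]$ of length $1$ is almost surely $O(\sqrt{\log h})$.
We may therefore assume that it is at most $\sqrt h$, and that the oscillation on
the whole of $[-h^3,h^3]$ is less than $h^4-1$.

\smallskip
\emph{Step 1: the diffusion stays in the trap.} Let $c$ be an endpoint of the trap
and let $y$, between $0$ and $c$, satisfy $W(c)-W(y)\geq(1+3\epsilon)h$. Then
$|c-y|>1$, and so $|S(c)-S(y)|\geq e^{W(c)-\sqrt h}$. By \eqref{change} and
Theorem \ref{RK}(i), $\LX(\tX(c),y)$ is exponential with mean
$$
2e^{-W(y)}|S(c)-S(y)|\geq2e^{(1+3\epsilon)h-\sqrt h}.
$$
Hence, outside an event of probability at most $e^{\sqrt h-\epsilon h}$, we have
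$\LX^*(\tX(c))>e^{(1+2\epsilon)h}$ for both endpoints $c$. Then $\LX(t,\cdot)$
vanishes outside the trap for every $t$ satisfying \eqref{window}.

\smallskip
\emph{Step 2: the local time in each well.} Put $\delta:=1/(8h^4)$. For each well
$U$, with bottom $m$, and each integer $j$ with $0\leq j\leq h^4-1$, apply
Lemma \ref{flat} with
$$
a=S(m),\qquad d=2h^3e^{h+W(m)+j+1},\qquad u=e^{(1+\epsilon)h+W(m)+j}.
$$
There are at most $h^5$ pairs $(U,j)$, so all these estimates hold outside an event
of probability at most $Kh^{20}e^{-\epsilon h}$. Given $x\in U$, take for $j$ the
integer part of $W(x)-W(m)$. By the definition of a well,
$$
|S(x)-S(m)|\leq2h^3e^{W(x)+h}\leq d,
$$
and $ue^{-W(x)}\leq e^{(1+\epsilon)h}$. Multiplying the estimate of
Lemma \ref{flat} by $e^{-W(x)}$ and using \eqref{change}, we obtain, for every $t$
satisfying \eqref{window},
\begin{equation}\label{profile}
\big|\LX(t,x)-e^{W(m)-W(x)}\LX(t,m)\big|
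\leq\delta\big(\LX(t,m)+e^{(1+\epsilon)h}\big)\leq2\delta\,\LX^*(t).
\end{equation}

\smallskip
\emph{Step 3: integration.} For large $h$, the exceptional events of the first two
steps have total probability at most $e^{-\epsilon h/2}$. Outside them, let $t$
satisfy \eqref{window}. Integrating \eqref{profile} over the trap gives
$$
t=\int\LX(t,x)\,\ud x\leq\LX^*(t)\Big(\sum_iI(U_i)+4\delta h^3\Big).
$$
On the other hand, $\LX(t,\cdot)$ attains its maximum in some well $U$. At that
point, \eqref{profile} shows that the bottom $m$ of $U$ satisfies
$\LX(t,m)\geq(1-2\delta)\LX^*(t)$. Integrating \eqref{profile} over $U$ alone, and
using $I(U)\leq|U|\leq2h^3$, we find
$$
t\geq\LX^*(t)\big((1-2\delta)I(U)-2\delta|U|\big)
\geq\LX^*(t)\big(I(U)-8\delta h^3\big).
$$
As $8\delta h^3=1/h$, this proves \eqref{ineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

In both parts we fix a typical environment and apply Proposition \ref{sandwich} to
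a sequence of $h_n$-traps. Since $\sum e^{-\epsilon h_n/2}<\infty$, $\PW$-almost
surely its conclusion holds for all but finitely many of them.

\subsection{Bounds at all large times}
Let $0<a<8$ and $A>8/j_0^2$. Take $\epsilon$ and the traps given by
Proposition \ref{always}, with $\rho:=(1+2\epsilon)/(1+\epsilon)$. For this value
of $\rho$, the ranges \eqref{window} corresponding to $h_n=\rho^n$ are adjacent.
Every large $t$ therefore satisfies \eqref{window} for some $h_n$, and
$\log n\sim\log_3\LX^*(t)$. By \eqref{ineq}, almost surely,
$$
\frac{a+o(1)}{\log_3\LX^*(t)}\leq\frac t{\LX^*(t)}\leq(A+o(1))\log_3\LX^*(t).
$$
In particular
\begin{equation}\label{logs}
\log t\sim\log\LX^*(t),
\end{equation}
so we may replace $\log_3\LX^*(t)$ by $\log_3t$ above. Letting $a\uparrow8$ and
$A\downarrow8/j_0^2$ along sequences, we get
$$
\limsup_{t\to\infty}\frac{\LX^*(t)}{t\log_3t}\leq\frac18,\qquad
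\liminf_{t\to\infty}\frac{\LX^*(t)\log_3t}{t}\geq\frac{j_0^2}8.
$$

\subsection{End of the proof: the bounds are attained}
Now let $a>8$, $0<A<8/j_0^2$, $\epsilon=1/6$ and $h_n=(n!)^2$. Since $\LX^*$ is
continuous and unbounded, there are times $t_n\to\infty$ with
$\log\LX^*(t_n)=(1+\epsilon)h_n$. By \eqref{logs},
$\log_3t_n\sim\log_2h_n\sim\log n$. For a trap with a single well $U$,
\eqref{ineq} reads $|t_n/\LX^*(t_n)-I(U)|\leq1/h_n$. Hence, by
Proposition \ref{often}, each of the inequalities
$$
\frac{t_n}{\LX^*(t_n)}\leq\frac a{\log n}+\frac2{h_n},\qquad
\frac{t_n}{\LX^*(t_n)}\geq A\log n-\frac1{h_n}
$$
almost surely holds for infinitely many $n$. So the $\limsup$ in
Theorem \ref{main} is at least $1/a$ and the $\liminf$ is at most $1/A$. Letting
$a\downarrow8$ and $A\uparrow8/j_0^2$ completes the proof. \qed

\end{document}
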